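# A short proof of the Dong–Li estimates for conormal and Robin problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Li proved $W^{1,p}$ estimates, $1<p<\infty$, for the conormal problem for elliptic systems with variably partially small BMO coefficients, on domains that are close in measure to half-spaces. We give a short self-contained proof. Testing the equation with one cut-off adjoint solution yields a local inequality for $|Du|$. Used once, this inequality upgrades the energy estimate for the model problem to an $L^p$ estimate. Used a second time, it proves the theorem. No $L^p$ theory of elliptic equations and no singular integrals are needed. The proof also gives $A_p$-weighted estimates, and it leads quickly to the scalar and Robin theorems of Dong and Li.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be open and possibly unbounded. A measurable coefficient field $A=(a_{ij}^{\alpha\beta})$ is called *elliptic* if
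$$|a^{\alpha\beta}_{ij}|\le\kappa^{-1},\qquad A\xi\cdot\xi\ge\kappa|\xi|^2\quad(\xi\in\mathbb R^{m\times d}).$$
For such $A$, a function $u\in W^{1,1}_{\rm loc}(\Omega;\mathbb R^m)$ solves the conormal problem with datum $f$ if $Du$ and $f$ are integrable on bounded subsets of $\Omega$ and
$$\int_\Omega (A\,Du-f)\cdot D\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(\mathbb R^d;\mathbb R^m).\tag{1}$$
By mollification, (1) then holds for all compactly supported Lipschitz $\zeta$. We extend $Du$ and $f$ by zero outside $\Omega$. We write $(U)_X$ for the mean of $U$ over $X$, put $U_R(x)=(U)_{B_R(x)}$, and denote the norm of $L^p_\omega=L^p(\omega\,dx)$ by $\|\cdot\|_{p,\omega}$.

A *model* is a pair $(H,\bar A)$ such that, in some Cartesian coordinates, $H=\{x_d>0\}$ and $\bar A=\bar A(x_d)$ is elliptic.

**Condition $(\theta,R)$.** For every ball $B\subset\mathbb R^d$ of radius at most $R$ there is a model with
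$$H\cap B\subset\Omega,\qquad \int_B|1_\Omega A-1_H\bar A|\le\theta|B|.$$

**Theorem 1.** *Let $1<p<\infty$ and let $\omega$ be a Muckenhoupt $A_p$ weight. There are $\theta,C>0$, depending only on $d,m,\kappa,p$ and an upper bound for $[\omega]_{A_p}$, with the following property. If Condition $(\theta,R)$ holds and $u$ solves (1) with $Du,f\in L^p_\omega$, then $U=|Du|$ satisfies*
$$\|U\|_{p,\omega}\le C\|f\|_{p,\omega}+C\|U_R\|_{p,\omega}.$$
*In particular, for $\omega=1$, Young's convolution inequality gives*
$$\|Du\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)}+CR^{d(1/p-1)}\|Du\|_{L^1(\Omega)}.\tag{2}$$

The main theorem of Dong and Li [DL, Theorem 2.3] is (2), with $R=R_0$, under the following hypothesis. Whenever $r\le R_0$ and $B_r(x)$ lies in $\Omega$ or is centred on $\partial\Omega$, there are coordinates centred at $x$ in which
$$\int_{B_r}|A-\bar A(y_d)|\le\theta|B_r|,\qquad\text{where }\bar A(y_d)=(A(\cdot,y_d))_{B_r'}.$$
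Here $B_r'$ is the ball in $\mathbb R^{d-1}$. For $x\in\partial\Omega$ they also require, with a fixed $M\ge1$, that $\Omega$ miss $B_r'\times(-\infty,-Mr)$ and that
$$B_r'\times(0,Mr)\subset\Omega,\qquad |\Omega\cap(B_r'\times(-Mr,0))|\le\theta|B_r|.$$

This hypothesis implies Condition $(C\theta,R_0/2)$ with $C=C(d,m,\kappa)$. Indeed, let $B$ have radius $r\le R_0/2$. If $B$ misses $\Omega$, take $H$ disjoint from $B$. If $B\subset\Omega$, take the given $\bar A$ and a half-space $H\supset B$ bounded by a level plane of $y_d$. Otherwise $B$ contains a point $x\in\partial\Omega$, and we take $\bar A$ and $H=\{y_d>0\}$ from the ball $B_{2r}(x)\supset B$. Thus Theorem 1 contains [DL, Theorem 2.3], with constants independent of $M$.

### 1.2. Previous results and proofs

On Reifenberg flat domains, conormal $W^{1,p}$ estimates are due to Byun and Wang [BW] for small BMO coefficients. Dong and Kim [DK2] treated systems with the variably partially BMO coefficients introduced by Krylov [K]. Dong and Li observed that closeness in measure suffices.

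I know of no proof of their theorem shorter than the original one, which has three stages.

1. The solution is decomposed locally as $u=v+w$. To construct $w$, the frozen coefficients are reflected and deformed to the identity in an auxiliary smooth domain. A Dirichlet problem is then solved there by [DK1, Theorem 8.6], a result from the $L^p$ theory for variably partially BMO coefficients.
2. A Lipschitz estimate for $v$ is taken from [DK2], and its exponent is lowered by iteration.
3. A density lemma and the "crawling of ink spots" lemma give decay of level sets, following Caffarelli and Peral [CP].

For related problems, the third stage can be replaced by sharp functions [DK3] or sparse bounds [SWW]. Those arguments also take $L^p$ elliptic estimates as input.

### 1.3. What is new

The contribution of this paper is the proof. It rests on the local inequality of Lemma 4, which bounds the amount by which $|Du|$ exceeds a fixed multiple of its average.

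- The solution $u$ is never decomposed. The Lipschitz estimate is applied only to energy solutions of the model, so its exponent need not be lowered.
- The $L^p$ estimate for the model is a consequence of the same inequality, so no $L^p$ solvability theorem is imported.
- Interior and boundary balls are handled by one computation. The errors from the coefficients and from the boundary form the single term $1_\Omega A-1_H\bar A$.

The whole proof of Theorem 1 is in Sections 2 and 3.

Sections 4 and 5 recover the other five main theorems of [DL]. The scalar estimate is obtained without the convex-domain theorems of [GS] and [BL] used there. The Robin theorems are obtained without a reverse Hölder inequality for the Robin problem and without the weighted interpolation theorem of [YYY].

Several ingredients are borrowed. Lemma 2 and its method are known from [CKV, DK2]. Lemma 3 is a variant of the generalized Fefferman–Stein inequalities of [K, DK3] and of the argument in [CP]. Reflection of test functions comes from [DK2]. Testing with cut-off adjoint solutions is a classical device; see for example [Br].

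### 1.4. Standard facts

Let $\mathcal M$ be the uncentred maximal operator over open balls, and put $\mathcal M_sg=(\mathcal M|g|^s)^{1/s}$. Besides the Lax–Milgram lemma, the proof of Theorem 1 uses two textbook facts.

**(P)** If $O$ is bounded, open and convex, $1\le s<\infty$, and $Dv\in L^s(O)$, then
$$\|v-(v)_O\|_{L^s(O)}\le C\operatorname{diam}(O)\|Dv\|_{L^s(O)},$$
with $C$ independent of $O$. The mean may instead be taken over any subset of measure at least $c|O|$, and then $C$ depends also on $c$.

**(W)** If $\omega\in A_p$, then $\mathcal M$ is bounded on $L^p_\omega$, and $\omega\in A_{p/s}$ for some $s\in(1,p)$. Also, $\omega$ satisfies a reverse Hölder inequality, so that for some $\delta\in(0,1]$,
$$\omega(X)\le C(|X|/|Q|)^\delta\,\omega(Q)$$
for all measurable subsets $X$ of a cube $Q$. The constants depend only on $d,p$ and a bound for $[\omega]_{A_p}$; see [G, Chapter 7].

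For (2) alone, take $\omega=1$ and $\delta=1$. Then (W) is just the Hardy–Littlewood maximal theorem.

## 2. Two lemmas

**Lemma 2.** *Let $(H,\bar A)$ be a model, $B$ any ball of radius $1$, and $h\in C_c^\infty(H;\mathbb R^{m\times d})$. Suppose that $v\in W^{1,2}(H\cap B)$ and*
$$\int_H(\bar A\,Dv-h)\cdot D\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(B).$$
*Then $v$ and $Dv$ are bounded on $H\cap\frac12B$. If $h=0$ on $B$, then almost everywhere on $H\cap\frac12B$,*
$$|v|+|Dv|\le C\|v\|_{L^2(H\cap B)},\qquad |Dv|\le C\|Dv\|_{L^2(H\cap B)},\tag{3}$$
*where $C=C(d,m,\kappa)$.*

*Proof.* Put $\Lambda=\|v\|_{L^2(H\cap B)}+\|h\|_{W^{d,2}(B)}$. Testing with $\chi^2v$, where $\chi\in C_c^\infty(B)$, gives Caccioppoli's inequality
$$\|\chi Dv\|_{L^2(H)}\le C\|v\otimes D\chi\|_{L^2(H)}+C\|\chi h\|_{L^2(H)}.$$
The model is invariant under translations in the tangential variables $x_1,\dots,x_{d-1}$. We may therefore apply this inequality repeatedly to tangential difference quotients. It follows that all tangential derivatives of $v$ of order at most $d$ have norm at most $C\Lambda$ in $W^{1,2}(H\cap\frac34B)$.

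Let $\sigma_1,\dots,\sigma_d$ be the columns of $\bar A\,Dv-h$, and set $Z=(v,D_1v,\dots,D_{d-1}v,\sigma_d)$. By the equation,
$$D_dZ=\Big(D_dv,\ D_1D_dv,\dots,D_{d-1}D_dv,\ -\sum_{i<d}D_i\sigma_i\Big).$$
Tangential derivatives commute with $\bar A$. Hence the tangential derivatives of $Z$ and $D_dZ$ of order at most $d-1$ have norm at most $C\Lambda$ in $L^2(H\cap\frac34B)$.

Take $\chi\in C_c^\infty(\frac34B)$ with $\chi=1$ on $\frac12B$. For $x\in H$, the orthant $\{y:y_i>x_i\text{ for all }i\}$ lies in $H$. Integrating over it gives
$$\|\chi Z\|_{L^\infty(H)}\le\|D_1\cdots D_d(\chi Z)\|_{L^1(H)}\le C\Lambda.$$
The matrix $(\bar a_{dd}^{\alpha\beta})$ has an inverse of norm at most $\kappa^{-1}$, so $|v|+|Dv|\le C(|Z|+|h|)$. This proves the boundedness and the first estimate in (3). The second follows by subtracting the mean of $v$ and using (P). ∎

**Lemma 3.** *Let $1<p<\infty$, $\omega\in A_p$, $K\ge1$, and $0\le U,G\in L^p_\omega(\mathbb R^d)$. Suppose that every ball $B$ of radius at most $R/5$ satisfies*
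$$\frac1{|B|}\int_B\big(U-K(U)_{5B}\big)_+\le\inf_BG.\tag{4}$$
*Then $\|U\|_{p,\omega}\le C\|G\|_{p,\omega}+C\|U_R\|_{p,\omega}$, where $C=C(d,p,K,[\omega]_{A_p})$.*

*Proof.* Partition $\mathbb R^d$ into half-open cubes of diameter $R/10$, and consider these cubes together with their dyadic descendants. For such a cube $Q$, let $B_Q$ be the concentric ball of radius $\operatorname{diam}Q$. Put $V=(U-2^dKU_R)_+$.

For $\lambda>0$, the open set $\{\mathcal MU>\lambda\}$ is the disjoint union of the maximal cubes $Q$ that it contains. If such a $Q$ has a parent, then $5B_Q$ contains a point where $\mathcal MU\le\lambda$, so $(U)_{5B_Q}\le\lambda$. If it has no parent, then $5B_Q$ has radius $R/2$, so $(U)_{5B_Q}\le2^dU_R$ on $Q$.

In either case, $U-K(U)_{5B_Q}>\lambda$ on $X=Q\cap\{V>2K\lambda\}$. By (4), $|X|\le C\lambda^{-1}|Q|\inf_QG$. Then (W) gives $\omega(X)\le C\lambda^{-\delta}\int_QG^\delta\omega$. Since $V\le\mathcal MU$ almost everywhere, summing over $Q$ yields
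$$\omega\{V>2K\lambda\}\le C\lambda^{-\delta}\int_{\{\mathcal MU>\lambda\}}G^\delta\omega.$$
Multiply by $\lambda^{p-1}$ and integrate in $\lambda$. By Hölder's inequality and (W),
$$\|V\|_{p,\omega}^p\le C\int G^\delta(\mathcal MU)^{p-\delta}\omega\le C\|G\|_{p,\omega}^\delta\|U\|_{p,\omega}^{p-\delta}.$$
Thus $\|V\|_{p,\omega}\le\frac12\|U\|_{p,\omega}+C\|G\|_{p,\omega}$. The lemma follows because $U\le V+2^dKU_R$. ∎

## 3. Proof of Theorem 1

Given a model $(H,\bar A)$, let $\mathcal H$ be the Hilbert space of functions $v\in W^{1,2}_{\rm loc}(H;\mathbb R^m)$ with $Dv\in L^2(H)$, modulo constants. For $h\in C_c^\infty(H;\mathbb R^{m\times d})$, the Lax–Milgram lemma gives $\phi_h\in\mathcal H$ such that
$$\int_H\bar A\,Dv\cdot D\phi_h=\int_Hh\cdot Dv\qquad(v\in\mathcal H).\tag{5}$$
Thus $\phi_h$ solves the conormal problem for the model $(H,\bar A^T)$ with datum $h$.

By Lemma 2, $D\phi_h$ is bounded on bounded subsets of $H$, and uniformly bounded far from $\operatorname{supp}h$. So $D\phi_h\in L^2\cap L^\infty(H)$. By density, (5) therefore also holds for $v\in W^{1,1}(H)$.

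Consider the statement
$$\|D\phi_h\|_{L^t(H)}\le C(d,m,\kappa,t)\,\|h\|_t\quad\text{for all models and all }h.\tag{$E_t$}$$
For $t=2$ this is the energy estimate.

**Lemma 4.** *Let $1<q\le2$ and $q'=q/(q-1)$, and suppose that $(E_{q'})$ holds. Let $u$ solve (1). Let $B$ be a ball and $(H,\bar A)$ a model with $H\cap5B\subset\Omega$. Put $U=|Du|$ and $e=|1_\Omega A-1_H\bar A|$. Then*
$$\frac1{|B|}\int_B\big(U-K(U)_{5B}\big)_+\le C\Big(\frac1{|5B|}\int_{5B}(|f|+eU)^q\Big)^{1/q},$$
*where $K\ge1$ and $C$ depend only on $d,m,\kappa,q$.*

*Proof.* By translation and scaling, assume $B=B_1=B_1(0)$. Put $\Phi=\||f|+eU\|_{L^q(B_5)}$. On $\Omega\setminus H$ we have $e\ge\kappa$, so $\int_{B_1\setminus H}U\le C\Phi$.

It remains to treat $H\cap B_1$, which we may assume is nonempty. It suffices to prove
$$\int h\cdot Du\le K(U)_{B_5}\|h\|_1+C\Phi\qquad\text{for }h\in C_c^\infty(H\cap B_1),\ |h|\le1.\tag{6}$$
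Indeed, (6) extends by dominated convergence to $h=1_X\,Du/|Du|$ with $X=H\cap B_1\cap\{U>K(U)_{B_5}\}$, and this is the required bound.

Fix $h$ as in (6). Let $S=H\cap(B_5\setminus B_2)$. Since $H$ meets $B_1$, we have $|S|\ge c$. Normalize $\phi=\phi_h$ by $(\phi)_S=0$.

*Step 1: $\phi$ is small away from the support of $h$.* By (P) and the Lax–Milgram lemma, there is $w\in\mathcal H$ with
$$\int_H\bar A\,Dw\cdot Dv=\int_S\phi\cdot v\quad(v\in\mathcal H),\qquad \|Dw\|_{L^2(H)}\le C\|\phi\|_{L^2(S)}.$$
This equation is homogeneous in $B_2$, so (3) gives $|Dw|\le C\|\phi\|_{L^2(S)}$ on $H\cap B_1$. By (5),
$$\|\phi\|_{L^2(S)}^2=\int_H\bar A\,Dw\cdot D\phi=\int h\cdot Dw\le C\|h\|_1\|\phi\|_{L^2(S)}.$$
Applying (3) to $\phi$ on unit balls centred in $B_4\setminus B_3$, we obtain
$$|\phi|+|D\phi|\le C\|h\|_1\qquad\text{on }H\cap(B_4\setminus B_3).\tag{7}$$

*Step 2: testing.* Extend $\phi$ by even reflection across $\partial H$ to a Lipschitz function on $\mathbb R^d$. Fix $\eta\in C_c^\infty(B_4)$ with $\eta=1$ on $B_3$. By (P) on $B_5$ and $(E_{q'})$,
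$$\|D(\eta\phi)\|_{q'}\le C\|D\phi\|_{L^{q'}(H)}\le C.\tag{8}$$
Subtracting a constant from $u$ and using (P), we may assume that $\|u\|_{L^1(H\cap B_5)}\le C(U)_{B_5}$.

Take $v=\eta u$ in (5) and $\zeta=\eta\phi$ in (1), and subtract. This gives
$$\begin{aligned}
\int h\cdot Du={}&\int\big[f+(1_H\bar A-1_\Omega A)Du\big]\cdot D(\eta\phi)\\
&+\int_H\big[\bar A(u\otimes D\eta)\cdot D\phi-\bar A\,Du\cdot(\phi\otimes D\eta)\big].
\end{aligned}$$
The first integral is at most $C\Phi$ by (8). The second is at most $C\|h\|_1(U)_{B_5}$ by (7). This proves (6). ∎

**Proof of Theorem 1.** We apply Lemmas 3 and 4 twice.

*First application: $(E_t)$ holds for all $2<t<\infty$.* Since $(E_2)$ holds, Lemma 4 is available with $q=2$. Apply it to $u=\phi_h$, with $(\Omega,A)=(H,\bar A^T)$ serving as its own model. Then $e=0$, so (4) holds for every $R$ with $G=C\mathcal M_2h$. Since $U=1_H|D\phi_h|$ lies in $L^2\cap L^\infty$, Lemma 3 and Young's convolution inequality give
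$$\|U\|_t\le C\|h\|_t+CR^{d/t-d/2}\|U\|_2.$$
Letting $R\to\infty$ proves $(E_t)$.

*Second application.* Lemma 4 is now available for every $q\in(1,2]$. Let $u$ be as in Theorem 1. Choose $s\in(1,p)$ with $\omega\in A_{p/s}$, so that $\mathcal M_s$ is bounded on $L^p_\omega$. Fix $1<q<\min(s,2)$.

For a ball $B$ of radius at most $R/5$, use the model that Condition $(\theta,R)$ provides for $5B$. Then $e\le C$ and $(e)_{5B}\le\theta$. By Lemma 4 and Hölder's inequality, (4) holds with
$$G=C\mathcal M_sf+C\theta^{1/q-1/s}\mathcal M_sU.$$
Lemma 3 gives
$$\|U\|_{p,\omega}\le C\|f\|_{p,\omega}+C\theta^{1/q-1/s}\|U\|_{p,\omega}+C\|U_R\|_{p,\omega}.$$
For small $\theta$, the middle term is absorbed into the left side. ∎

## 4. Scalar equations on almost convex domains

Let $m=1$. A *convex model* is a pair $(H,\bar A)$ in which $\bar A$ is constant, symmetric and elliptic, and $H=\{x_d>\psi(x')\}$ in some Cartesian coordinates. Here $\psi\in C^\infty(\mathbb R^{d-1})$ is convex and $|D\psi|\le M$.

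**Theorem 5.** *For $m=1$, Theorem 1 remains true if convex models are also admitted in Condition $(\theta,R)$. The constants then depend also on $M$.*

*Proof.* Apart from Lemma 2, Section 3 used only the following properties of models.

- The class is invariant under translation, dilation and transposition.
- $H$ is a convex Lipschitz epigraph. This gives (P) and the density of smooth functions. It also gives $|S|\ge c$, since $H$ contains an infinite cone of fixed aperture at each of its points.
- Functions extend across $\partial H$ by reflection. We now use the Lipschitz, measure-preserving reflection $(x',x_d)\mapsto(x',2\psi(x')-x_d)$.

So it suffices to prove Lemma 2 for convex models. The coefficients, the boundary and $h$ are smooth. By classical regularity for the Neumann problem, $v$ is smooth on $\overline H\cap B$, which gives the boundedness assertion.

Now let $h=0$ on $B$. Put $w=v^2+\bar A\,Dv\cdot Dv$, and let $n$ be the outer normal. We claim that
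$$\operatorname{div}(\bar A\,Dw)\ge0\ \text{ in }H\cap B,\qquad \bar A\,Dw\cdot n\le0\ \text{ on }\partial H\cap B.$$
This is a classical computation. Linear changes of variables preserve convexity, so it is enough to check it for $\bar A=I$. Then $\Delta w=2|Dv|^2+2|D^2v|^2\ge0$. On the boundary, $Dv$ is tangential. Differentiating $Dv\cdot n=0$ in the direction $\tau=Dv$ gives
$$\partial_nw=2D^2v(\tau,n)=-2\,\tau\cdot\partial_\tau n\le0,$$
where the last inequality is the convexity of $H$.

Flatten the boundary by $x\mapsto(x',x_d-\psi(x'))$ and reflect evenly. Then $w$ becomes a nonnegative weak subsolution of a divergence-form equation whose ellipticity depends only on $d,\kappa,M$. By the De Giorgi–Moser bound [HL, Theorem 4.1], the supremum of such a subsolution on a ball is at most $C$ times its mean on the double ball. Applying this on balls of radius $c(M)$, and then using Caccioppoli's inequality, we get
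$$\sup_{H\cap\frac12B}w\le C\int_{H\cap\frac34B}w\le C\int_{H\cap B}v^2.$$
Together with (P), this proves (3). ∎

Theorem 5 contains [DL, Theorem 2.14]. There $A$ is symmetric and has mean oscillation at most $\theta$ on each $\Omega\cap B_r(x)$ with $r<R_0$. At boundary points, the hypothesis provides the epigraph $H$ of a convex $M$-Lipschitz function $\psi$ on $B_r'$ such that
$$H\cap B_r(x)\subset\Omega,\qquad |(\Omega\setminus H)\cap B_r(x)|\le\theta|B_r|.$$
Extend $\psi$ to $\mathbb R^{d-1}$ by $\inf_{y'\in B_r'}(\psi(y')+M|x'-y'|)$, and mollify with an even kernel. This preserves convexity and the Lipschitz bound. By Jensen's inequality, mollification can only raise the graph, and it does so by an arbitrarily small amount. With $\bar A=(A)_{\Omega\cap B_r(x)}$, Condition $(C\theta,R_0/3)$ follows as in Section 1.1.

## 5. Inhomogeneous conormal data and the Robin problem

Let $\Omega$ now be a bounded Lipschitz domain, and set
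$$\mathcal B(u,\zeta)=\int_\Omega A\,Du\cdot D\zeta+b(u,\zeta),$$
where either
$$b(u,\zeta)=(u)_\Omega\cdot(\zeta)_\Omega\qquad\text{or}\qquad b(u,\zeta)=\int_{\partial\Omega}\gamma u\cdot\zeta.$$
In the second (Robin) case we assume that $|\gamma^{\alpha\beta}|\le\gamma_0^{-1}$. We also assume, in the sense of quadratic forms, that $\gamma\ge0$ on $\partial\Omega$ and $\gamma\ge\gamma_0$ on a set $E\subset\partial\Omega$ of positive surface measure. By the Poincaré or Friedrichs inequality, $\mathcal B$ is coercive on $W^{1,2}(\Omega)$ in both cases.

The condition $\gamma\ge0$ off $E$ is implicit in [DL], where the Lax–Milgram lemma is used. It cannot be dropped: on the unit ball, the harmonic function $2+x_1$ satisfies the homogeneous Robin condition with $\gamma=-x_1/(2+x_1)$.

In this section the constants $C$, but not $\theta$, may depend also on $R$, $|\Omega|$ and the Lipschitz character of $\Omega$. In the Robin case they may depend on $\gamma_0,\Omega,E$ as well.

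**Theorem 6.** *Let $1<p<\infty$, $\omega\in A_p$ and $\omega'=\omega^{1-p'}$. There is $\theta=\theta(d,m,\kappa,p,[\omega]_{A_p})>0$ such that the following holds under Condition $(\theta,R)$. For each bounded linear functional $\ell$ on $W^{1,p'}_{\omega'}(\Omega)$, there is a unique $u\in W^{1,p}_\omega(\Omega)$ with*
$$\mathcal B(u,\zeta)=\ell(\zeta)\qquad\text{for all }\zeta\in C_c^\infty(\mathbb R^d;\mathbb R^m),$$
*and $\|u\|_{W^{1,p}_\omega}\le C\|\ell\|$. For $m=1$, convex models may be admitted, with $\theta$ and $C$ depending also on $M$.*

*Proof.* All norms below are over $\Omega$. By the Hahn–Banach theorem,
$$\ell(\zeta)=\int_\Omega f\cdot D\zeta+g\cdot\zeta,$$
where $F=|f|+|g|$ satisfies $\|F\|_{p,\omega}\le C\|\ell\|$.

Write $N_v=|v|+|Dv|$ and $IG(x)=\int_\Omega|x-y|^{1-d}G(y)\,dy$. Sobolev's integral representation [Ma, §1.1] gives, for $v\in W^{1,1}(\Omega)$,
$$|v-(v)_\Omega|\le C\,I|Dv|,\qquad\text{and hence}\qquad |v|\le C\,IN_v.\tag{9}$$
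For $G\ge0$, splitting the integral into dyadic annuli gives Hedberg's bounds on $\Omega$:
$$IG\le C\mathcal MG,\qquad IG\le C\rho\,\mathcal MG+\rho^{1-d}\|G\|_1\quad(\rho>0).\tag{10}$$

*Step 1: every solution $u\in W^{1,p}_\omega$ satisfies*
$$\|N_u\|_{p,\omega}\le C\|F\|_{p,\omega}+C\omega(\Omega)^{1/p}\|N_u\|_1.\tag{11}$$
Let $\zeta$ be a test function and $\zeta_0=\zeta-(\zeta)_\Omega$. For the first choice of $b$ we have $b(u,\zeta_0)=0$. For the second, the $W^{1,1}$ trace inequality applied to $|u||\zeta_0|$ gives
$$|b(u,\zeta_0)|\le C\int_\Omega N_u|\zeta_0|+|u||D\zeta|.$$
By (9) and the symmetry of the kernel of $I$,
$$\Big|\int_\Omega(A\,Du-f)\cdot D\zeta\Big|=\Big|\int_\Omega g\cdot\zeta_0-b(u,\zeta_0)\Big|\le C\int_\Omega|D\zeta|\,I(|g|+N_u).$$
Apply the Hahn–Banach theorem in $L^1$ with weight $I(|g|+N_u)$. It shows that $u$ solves (1) with datum $f+\tilde f$, where $|\tilde f|\le C\,I(|g|+N_u)$.

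The function $|Du|_R$ is at most $C\|N_u\|_1\,\mathcal M1_\Omega$ on $\mathbb R^d$. So Theorem 1 (or Theorem 5), together with (9) and (10), gives (11) with the extra term $C\|IN_u\|_{p,\omega}$ on the right. This term is absorbed by using (10) with $\rho$ small.

*Step 2: bounded data.* By (W), there is $P>2$, depending only on $d,p,[\omega]_{A_p}$, such that
$$L^P(\Omega)\subset L^p_\omega(\Omega),\qquad \omega(\Omega)^{1/p}\|G\|_{P'}\le C\|G\|_{p,\omega}\quad\text{for all }G.\tag{12}$$
Suppose that $F$ is bounded. The Lax–Milgram lemma gives a solution with $\|N_u\|_2\le C\|F\|_\infty$.

Fix $1<t<(P/2)'$, and let $k\ge0$ be a nonzero bounded function on $\Omega$. The weight $\nu=\mathcal M_tk\ge k$ is bounded, so $u\in W^{1,2}_\nu$. By the Coifman–Rochberg theorem [G, Chapter 7], $[\nu]_{A_2}\le[\nu]_{A_1}\le C(d,t)$. After decreasing $\theta$, we may therefore apply (11) with $(2,\nu)$ in place of $(p,\omega)$:
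$$\int_\Omega N_u^2\,k\le C\|F\|_\infty^2\,\nu(\Omega)\le C\|F\|_\infty^2\|k\|_{(P/2)'}.$$
By duality, $\|N_u\|_P\le C\|F\|_\infty$. The same holds for the adjoint problem. (This use of $\mathcal M_tk$ goes back to [CF]; compare also [BDS].)

*Step 3: conclusion.* Let $u\in W^{1,p}_\omega\subset W^{1,P'}$ be any solution, with $F\in L^p_\omega$. By Step 2, the adjoint problem with data $(Du/|Du|,\,u/|u|)$, where $0/0=0$, has a solution $z$ with $\|N_z\|_P\le C$. The form $\mathcal B$ is continuous on $W^{1,P'}\times W^{1,P}$, and smooth functions are dense in both spaces. Hence
$$\|N_u\|_1=\mathcal B(u,z)=\int_\Omega f\cdot Dz+g\cdot z\le C\|F\|_{P'}.$$
With (11) and (12), this gives $\|N_u\|_{p,\omega}\le C\|F\|_{p,\omega}$, and in particular uniqueness. Solutions exist for bounded data by Step 2 and (12). Bounded functions are dense in $L^p_\omega$, so the estimate gives existence in general. ∎

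It remains to check that the data allowed in [DL] define bounded functionals. As there, let $p^*=pd/(p+d)$ for $p>d/(d-1)$, $p^*=1+\varepsilon$ for $p=d/(d-1)$, and $p^*=1$ for smaller $p$.

**The conormal problem** ([DL, Theorems 2.6 and 2.15]). Take $\omega=1$ and the first choice of $b$. For $f\in L^p$, $g\in L^{p^*}$ and $\varphi\in W^{-1/p,p}(\partial\Omega)$, the functional
$$\ell(\zeta)=\int_\Omega(f\cdot D\zeta-g\cdot\zeta)+\langle\varphi,\zeta\rangle$$
is bounded on $W^{1,p'}$ by the Sobolev and trace theorems. The compatibility condition says that $\ell$ vanishes on constants. Testing with constants gives $(u)_\Omega=0$, so $u$ is the unique mean-zero solution of the conormal problem.

**The Robin problem** ([DL, Theorems 2.8 and 2.16]). Here $f\in L^p_\omega$ and $g\in L^q_{\omega^a}$, and we must bound $\int_\Omega g\cdot\zeta$ for two choices of $(q,a)$.

(a) Let $1/q=1/p+1/\hat p^*-1/\hat p$, $q<p$ and $a=q/p$, where $1<\hat p<p$ and $\omega\in A_{p/\hat p}$. Then $q>1$, $\alpha=d(1/q-1/p)\in(0,1]$, and $1+p/q'\ge p/\hat p$. In particular $\omega\in A_{1+p/q'}$. For such weights, the Muckenhoupt–Wheeden theorem [MW] states that the Riesz potential of order $\alpha$ maps $L^q_{\omega^{q/p}}$ boundedly into $L^p_\omega$. On $\Omega$, a multiple of this potential dominates $I$. By (9),
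$$\Big|\int_\Omega g\cdot\zeta\Big|\le C\int_\Omega N_\zeta\,I|g|\le C\|g\|_{q,\omega^a}\|N_\zeta\|_{p',\omega'}.$$

(b) Let $q=dp/(d+p-1)$ and $a=(d-1)/(d+p-1)$. Then $q'=dp'/(d-1)$, and the dual of $L^q_{\omega^a}$ is $L^{q'}_{\omega'}$. Optimizing $\rho$ in (10) and using (9) gives
$$|\zeta|\le C(\mathcal MN_\zeta)^{1-1/d}\|N_\zeta\|_1^{1/d}.$$
Since $\omega'\in A_{p'}$ and $\|N_\zeta\|_1\le\omega(\Omega)^{1/p}\|N_\zeta\|_{p',\omega'}$, we obtain
$$\Big|\int_\Omega g\cdot\zeta\Big|\le C\,\omega(\Omega)^{1/(dp)}\|g\|_{q,\omega^a}\|N_\zeta\|_{p',\omega'}.$$
The factor $\omega(\Omega)^{1/(dp)}$ is not displayed in [DL]. It is forced by homogeneity in $\omega$, and it equals $1$ when $\omega$ is normalized by $\omega(\Omega)=1$.
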